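\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\wD}{w\mathfrak{D}}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\title[Weak, strong and regular FDC coincide]{Weak, Strong and Regular Finite Decomposition Complexity Coincide}
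\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every metric family with weak finite decomposition complexity has regular finite decomposition complexity. Hence finite decomposition complexity (FDC), weak FDC and regular FDC are the same property. This settles the question of whether weak FDC implies FDC. It also shows that FDC passes to quotients by finite groups, and that the families with FDC are exactly those obtained from finite asymptotic dimension by repeated fibering.
\end{abstract}

\maketitle

\section{Introduction}

Finite decomposition complexity (FDC) was defined by Guentner, Tessera and Yu \cite{GTY12,GTY13} in order to carry rigidity theorems beyond spaces of finite asymptotic dimension. The notion comes in three versions. A metric family has \emph{FDC} if it can be reduced to a bounded family by repeatedly covering each space by two collections of widely separated subspaces. It has \emph{weak FDC} if each step may use any number of collections, as long as that number is chosen before the separation. It has \emph{regular FDC}, a notion due to Kasprowski, Nicas and Rosenthal \cite{KNR}, if each step comes from a coarse map to a family of finite asymptotic dimension. The corresponding collections of metric families satisfy $\fR\subseteq\fD\subseteq\wD$.

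Weak FDC is the easiest of the three to verify, while the rigidity theorems of \cite{GTY12} assume FDC. Whether the two agree is recorded as an open question in \cite{KNR}. So is the question of whether FDC passes to quotients by finite groups, which was a main reason for introducing regular FDC. We answer both.

\begin{thm}\label{thm:main}
A metric family has weak FDC if and only if it has FDC, and if and only if it has regular FDC. That is, $\wD=\fD=\fR$.
\end{thm}

No properness or bounded geometry is assumed. The results of \cite{KNR} about $\fR$ now become results about $\fD$.

\begin{cor}\label{cor:permanence}
The collection $\fD$ satisfies Finite Quotient Permanence. It is the smallest collection that satisfies Fibering Permanence and contains every family of finite asymptotic dimension.
\end{cor}

In particular, the condition fqFDC, under which Kasprowski \cite{Kas} proved injectivity of assembly maps for groups with torsion, follows from weak FDC. This gives the following statement.

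\begin{cor}\label{cor:assembly}
Let $G$ be a countable group with weak FDC. Suppose that $\underline{E}G$ has a finite dimensional model and that the finite subgroups of $G$ have bounded order. Then, for every additive $G$-category $\mcA$, the assembly map
\[H_n^G(\underline{E}G;\mathbb{K}_\mcA)\to K_n(\mcA[G])\]
is split injective. The same holds for $L^{\langle-\infty\rangle}$-theory if $\mcA$ has an involution and, for each finite $F\leq G$, the groups $K_{-i}(\mcA[F])$ vanish for large $i$.
\end{cor}

The closest earlier result is that finite asymptotic dimension implies FDC \cite[Theorem 4.1]{GTY13}. This is the first level of Theorem~\ref{thm:main}. Its proof uses embeddings into products of trees \cite{DZ}, which are built by making covers at different scales compatible with each other. That is possible because the members of the covers are bounded. The pieces of a general weak decomposition are unbounded, and pieces at different scales may cross in an arbitrary way.

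We get around this by discarding certain sparse sets, namely those on which a \emph{tame function} is large. The main point is that, away from such sets, a family with weak FDC has bounded covers whose dimension does not depend on the scale. In an induction over a weak decomposition the dimension is multiplied at every step. The Reduction Theorem~\ref{thm:reduction} brings it back to a fixed value each time. A change of metric then converts the resulting covers into a regular decomposition.

Several ideas are borrowed. The use of many disjoint parallel walls goes back to Kolmogorov and Ostrand \cite{Ost}. Selecting a wall by the color of a coarser cover is a device of Toru\'nczyk \cite{Tor} and, in coarse geometry, of Yamauchi \cite{Yam}. Proposition~\ref{prop:uniform} is analogous to the theorems of Sternfeld \cite{Ste} and Levin \cite{Lev} on maps of compacta with finite dimensional fibers, although we do not use their method. Proposition~\ref{prop:C} is a variant of Dranishnikov's asymptotic property C \cite{Dra}. Covers at different scales are merged as in the union theorem of Bell and Dranishnikov \cite{BD}, and the metric of Section~\ref{sec:metric} is modeled on hyperbolic approximations \cite{BS}.

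Section~\ref{sec:prelim} recalls the definitions and the facts we need from \cite{KNR}. Section~\ref{sec:tame} introduces tame functions and thin covers. In Section~\ref{sec:metric} we construct the new metric and show that tame families have regular FDC. The Reduction Theorem is proved in Section~\ref{sec:reduction}, and the results stated above are deduced in Section~\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

A \emph{metric family} is a collection of metric spaces, in which we allow repetitions. A \emph{subfamily} of $\mcX$ is a family of subspaces of members of $\mcX$. A family is \emph{bounded} if the diameters of its members have a common bound, and $\fB$ denotes the collection of bounded families. A map of families is \emph{coarse} if its component maps satisfy $d(f(x),f(y))\leq\rho(d(x,y))$ for one non-decreasing function $\rho$.

We write $\bbN=\{0,1,2,\dots\}$ and $N_r(A)=\{x\mid d(x,y)\leq r\text{ for some }y\in A\}$. A collection of sets is \emph{$r$-disjoint} if points of distinct sets are more than $r$ apart. An \emph{$r$-chain} is a finite sequence whose successive terms are at most $r$ apart. The \emph{$r$-components} of a set are the classes of points that can be joined by $r$-chains within the set. Scales and bounds are always taken to be positive integers.

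\begin{defi}
A family $\mcX$ is \emph{$n$-decomposable} over a collection $\fC$ if for every $r$ there is a subfamily $\mcY\in\fC$ of $\mcX$ such that each $X\in\mcX$ is the union of $n+1$ collections of members of $\mcY$, each of them $r$-disjoint. It is \emph{weakly decomposable} over $\fC$ if this holds for some $n$. It has \emph{finite asymptotic dimension} if it is weakly decomposable over $\fB$.

The family $\mcX$ \emph{regularly decomposes} over $\fC$ if it admits a coarse map to a family of finite asymptotic dimension under which every bounded subfamily has its inverse image in $\fC$.

The collections $\fD$, $\wD$ and $\fR$ are the smallest ones that contain $\fB$ and are closed under $1$-decomposition, weak decomposition and regular decomposition, respectively.
\end{defi}

Put $\wD_0=\fB$. For an ordinal $\alpha>0$, let $\wD_\alpha$ consist of the families that are weakly decomposable over $\wD_{<\alpha}=\bigcup_{\alpha'<\alpha}\wD_{\alpha'}$. Then $\wD$ is the union of the $\wD_\alpha$. By induction, each $\wD_\alpha$ is closed under passing to subfamilies.

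\begin{thm}[{\cite[Sections 2 and 5]{KNR}}]\label{thm:KNR}
We have $\fR\subseteq\fD$. Moreover:
\begin{enumerate}
\item a family that coarsely embeds into a family in $\fR$ is in $\fR$;
\item if $\mcX_1,\dots,\mcX_k\in\fR$, then $\mcX_1\cup\dots\cup\mcX_k\in\fR$;
\item if $\mcX_1,\dots,\mcX_k\in\fR$ and every $X\in\mcX$ has the form $X_1\cup\dots\cup X_k$ with $X_i\in\mcX_i$, then $\mcX\in\fR$.
\end{enumerate}
\end{thm}

Since $\fD\subseteq\wD$ by definition, our task is to prove $\wD\subseteq\fR$.

\begin{lemma}\label{lem:bounded}
It suffices to prove $\wD\subseteq\fR$ for families in which every member has finite diameter.
\end{lemma}

\begin{proof}
Given $\mcX\in\wD$, the distance to a base point in each member defines a coarse map $\mcX\to\{\bbR\}$. The inverse image of a bounded subfamily is in $\wD$, and its members have finite diameter. If all such inverse images are in $\fR$, then so is $\mcX$.
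\end{proof}

\emph{From here through Theorem~\ref{thm:weaktame}, every member of $\mcX$ has finite diameter.} These diameters need not have a common bound.

The following consequence of the triangle inequality will be used to merge covers.

\begin{lemma}\label{lem:chain}
Suppose that some terms of an $r$-chain are marked, at least one, and that every run of consecutive unmarked terms has diameter at most $B$. Then successive marked terms are at most $B+2r$ apart, and the terms between them are within $B+r$ of both. If the set of marked terms has diameter at most $D$, then the chain has diameter at most $D+2B+2r$.\qed
\end{lemma}

\section{Tame functions and thin covers}\label{sec:tame}

In this section we say which sets may be discarded, and we set up the language for covers of what remains. A \emph{function on $\mcX$} is a function from the disjoint union of the members of $\mcX$ to $\bbN\cup\{\infty\}$. Points in different members are regarded as infinitely far apart. For a function $\beta$, let $\beta^{+r}(x)=\sup\{\beta(y)\mid d(x,y)\leq r\}$. A set is \emph{$(s,b)$-small} if its $s$-components have diameter at most $b$.

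\begin{defi}\label{def:tame}
Consider the following conditions on a class $\mcK$ of functions on $\mcX$.
\begin{enumerate}
\item[(S1)] $\mcK$ contains the finite constants, and every function that is bounded above by a member of $\mcK$.
\item[(S2)] If $\beta,\gamma_0,\gamma_1,\ldots\in\mcK$, then $\mcK$ contains $x\mapsto\max\{\beta(x),\gamma_{\beta(x)}(x)\}$. The value is $\infty$ where $\beta(x)=\infty$.
\item[(S3)] If $\beta\in\mcK$, then $\beta^{+r}\in\mcK$ for every $r$.
\item[(T)] $\mcK$ contains every function $\beta$ for which there is an $m\geq1$ with the following property. For every $s$ there are $n_s\in\bbN$ and $\gamma_s\in\mcK$ such that, for every $T\in\bbN$, the set $\{\beta\geq n_s\}\cap\{\gamma_s\leq T\}$ is a union of $m$ sets that are $(s,b)$-small for some $b=b(s,T)$.
\end{enumerate}
The class $\mcK$ is \emph{stable} if it satisfies (S1), (S2) and (S3). The \emph{tame functions} form the smallest class satisfying (S1), (S2) and (T). The family $\mcX$ is \emph{tame} if the constant function $\infty$ on $\mcX$ is tame.
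\end{defi}

Note that (S2) implies closure under finite maxima.

\begin{lemma}
The class of tame functions is stable.
\end{lemma}

\begin{proof}
It is enough to see that the functions $\beta$ for which every $\beta^{+r}$ is tame satisfy (S1), (S2) and (T). This is clear for (S1). If $\delta$ is the function in (S2), then
\[\delta^{+r}(x)\leq\max\Big\{\beta^{+r}(x),\ \max_{i\leq\beta^{+r}(x)}\gamma_i^{+r}(x)\Big\},\]
and the right side is tame. For (T), note that
\[\{\beta^{+r}\geq n_{s+2r}\}\cap\{\gamma_{s+2r}^{+r}\leq T\}\subseteq N_r\big(\{\beta\geq n_{s+2r}\}\cap\{\gamma_{s+2r}\leq T\}\big),\]
and that the $r$-neighborhood of an $(s+2r,b)$-small set is $(s,b+2r)$-small.
\end{proof}

Now fix a subfamily $\mcQ$ of $\mcX$. A thin set is one that looks low dimensional from every member of $\mcQ$.

\begin{defi}\label{def:type}
A subset $A$ of a member of $\mcX$ is \emph{$(c,s,b)$-thin} if, for every $Q\in\mcQ$, the set $A\cap N_s(Q)$ is a union of $c$ sets that are $(s,b)$-small. Let $c\geq 1$ and $L+K\geq1$. A \emph{$(c,L,K)$-cover} with scale $s$ and bound $b$ consists of $L$ sets that are $(c,s,b)$-thin and $K$ sets that are $(s,b)$-small.

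A subfamily $\mcP$ of $\mcX$ has \emph{type $(c,L,K)$} if for every $s$ there is a $b$ such that every $P\in\mcP$ has such a cover.

It has type $(c,L,K)$ \emph{$\mcK$-almost everywhere} if for every $s$ there is a $\beta_s\in\mcK$ with the following property: for every $T\in\bbN$ there is a $b$ such that every set $P\cap\{\beta_s\leq T\}$, $P\in\mcP$, has such a cover. When $\mcK$ is the class of tame functions on $\mcX$, we simply say \emph{almost everywhere}.
\end{defi}

We often describe the $c$ small sets that cover $A\cap N_s(Q)$ as a coloring with $c$ colors. This coloring may depend on $Q$, but the sets of a $(c,L,K)$-cover may not.

\begin{lemma}\label{lem:thin}
\begin{enumerate}
\item Being $(s,b)$-small and being $(c,s,b)$-thin both pass to subsets and to $s$-disjoint unions.
\item An $(s,b)$-small set is $(1,s,b)$-thin. A union of $L$ sets that are $(c,s,b)$-thin is $(Lc,s,b)$-thin.
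\item If $A$ is $(c,s+2\rho,b)$-thin, then $N_\rho(A)$ is $(c,s,b+2\rho)$-thin.
\item If $\mcP$ is $n$-decomposable over the subfamilies that have type $(c,L,K)$ almost everywhere, then $\mcP$ has type $(c,(n+1)L,(n+1)K)$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are immediate. For (3), give a point of $N_\rho(A)\cap N_s(Q)$ the color of a point of $A$ within distance $\rho$. For (4), decompose $\mcP$ at scale $s$, use the function $\beta_s$ of the family of pieces, and apply (1) to each of the $n+1$ collections.
\end{proof}

\section{A change of metric}\label{sec:metric}

The next theorem turns statements that hold almost everywhere into statements that hold everywhere. The price is a new metric and a factor of $8$ in the number of sets. It is important that $c$ does not change.

\begin{thm}\label{thm:metric}
Let $\mcK$ be a stable class of functions on $\mcX$, and let $\mcP$ be a subfamily. Suppose that $\mcP$ has each of finitely many types $(c,L,K)$, $\mcK$-almost everywhere. Then there are metrics $d'$ on the members of $\mcX$ and finite valued functions $v_0\leq v_1\leq\cdots$ in $\mcK$ with the following properties.
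\begin{enumerate}
\item The identity $(\mcX,d)\to(\mcX,d')$ is coarse.
\item If $d'(x,y)\leq a$, then $d(x,y)\leq v_a(x)$.
\item For every $a$ there are a function $k\in\mcK$ with positive integer values and a partition of the points into $8$ classes, such that $k(x)=k(y)\geq d(x,y)$ whenever $x$ and $y$ are in the same class and $d'(x,y)\leq a$.
\item For each of the given types, $\mcP$ has type $(c,8L,8K)$ with respect to $d'$.
\end{enumerate}
\end{thm}

\begin{proof}
By taking maxima, choose functions $\beta_1\leq\beta_2\leq\cdots$ in $\mcK$ as in Definition~\ref{def:type} that serve for all the given types. Put $\beta_0=0$. Let $\Delta(x)$ be the diameter of the member containing $x$, rounded up. We may replace $\beta_k$ by $\min\{\beta_k,\Delta\}$, because a member of diameter at most $T$ is both small and thin with bound $T$. Choose a non-decreasing function $b$ such that, for $k\leq T$, the covers of the sets $P\cap\{\beta_k\leq T\}$ with scale $k$ have bound $b(T)$. Choose an increasing homeomorphism $\psi$ of $[0,\infty)$ whose inverse is $\frac14$-Lipschitz and such that $\psi(u)\geq b(T)$ whenever $u\geq1$ and $T\leq2u$.

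\emph{A sequence of functions.} Define real valued functions $u_i$, $i\in\bbZ$, as follows. Put $u_0=\Delta+1$, and $u_{i-1}=\psi\circ u_i$ for $i\leq0$. For $i\geq0$, let
\begin{equation}\label{eq:u}
\psi(u_{i+1}(x))=\inf_{k\in\bbN,\ y}\Big(k+d(x,y)+\max\{u_i(x)-\beta_k(y),0\}\Big).
\end{equation}
If $u_i$ is $1$-Lipschitz, the right side is $2$-Lipschitz. So all the $u_i$ are $1$-Lipschitz. Taking $k=0$ and $y=x$ shows that
\[4u_{i+1}\leq\psi\circ u_{i+1}\leq u_i\qquad(i\in\bbZ).\]
We need two more facts. First, for an integer $k\geq1$,
\begin{equation}\label{eq:a}
u_{i+1}(x)\geq k\quad\Longrightarrow\quad\beta_k(x)\leq u_i(x).
\end{equation}
For $i<0$ this holds because $\beta_k\leq\Delta$. For $i\geq0$ the infimum in \eqref{eq:u} is at least $4k>k$, and we take $y=x$. Second, given $s\in\bbN$, put $s'=\lceil\psi(s)\rceil+1$ and $w_s=s'+\beta_{s'}^{+s'}\in\mcK$. Then
\begin{equation}\label{eq:b}
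u_{i+1}(x)\leq s\quad\Longrightarrow\quad u_i(x)\leq w_s(x).
\end{equation}
For $i<0$ this is clear. For $i\geq0$ some pair $(k,y)$ makes all three terms in \eqref{eq:u} less than $s'$.

\emph{The metric.} Let $\nu(x)=\max\{i\mid u_i(x)>1\}$ and $v_a(x)=\lceil u_{\nu(x)-a}(x)\rceil$. By \eqref{eq:b} we have $v_0\leq w_1$ and $v_{a+1}(x)\leq w_{v_a(x)}(x)$. Hence every $v_a$ is in $\mcK$. For $x,y$ in the same member, let $(x|y)$ be the largest $i\leq\min\{\nu(x),\nu(y)\}$ such that $d(x,y)\leq\min\{u_i(x),u_i(y)\}$. For $x\neq y$ put
\[d'(x,y)=\nu(x)+\nu(y)-2(x|y)+2.\]
If $(x|y)\geq i$ and $(y|z)\geq i$, then $d(x,z)\leq2u_i(y)\leq4u_i(x)\leq u_{i-1}(x)$, and likewise $d(x,z)\leq u_{i-1}(z)$. Thus $(x|z)\geq\min\{(x|y),(y|z)\}-1$. Together with $\max\{(x|y),(y|z)\}\leq\nu(y)$, this gives the triangle inequality.

Suppose that $d(x,y)\leq4^a/2$ with $a\geq1$. Since $u_{\nu(x)-a}(x)>4^a$, we have $u_{\nu(x)-a}(y)>4^a/2$, and so $(x|y)\geq\nu(x)-a$. By symmetry $d'(x,y)\leq2a+2$, which proves (1). If $d'(x,y)\leq a$, then $(x|y)\geq\nu(x)-a$ and $|\nu(x)-\nu(y)|\leq a$. This proves (2).

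\emph{The regions.} Fix $a$. To a point $x$ assign the integers
\[e=\Big\lfloor\frac{\nu(x)}{a+1}\Big\rfloor,\qquad e'=\lfloor\log_2u_i(x)\rfloor,\qquad e''=\lfloor\log_2u_{i-1}(x)\rfloor,\]
where $i=(a+1)(e-1)$. Thus $a+1\leq\nu(x)-i<2a+2$. Put $k(x)=2^{e'}$ and $T(x)=2^{e''+1}$. Then $1\leq k\leq v_{2a+2}$, so $k\in\mcK$. A \emph{region} is the set of points of one member that have given values of $e,e',e''$. The \emph{class} of a point is the triple of parities of $e,e',e''$.

If $d'(x,y)\leq a$, then
\begin{equation}\label{eq:step}
d(x,y)\leq u_{i+1}(x)\leq u_i(x)/4\leq k(x).
\end{equation}
Suppose also that $x$ and $y$ are in the same class. Their values of $e$ differ by at most one, so they agree. By \eqref{eq:step}, the ratios $u_i(y)/u_i(x)$ and $u_{i-1}(y)/u_{i-1}(x)$ lie in $[\frac34,\frac54]$, so their values of $e'$ and $e''$ agree too. Hence the regions of one class are $a$-disjoint for $d'$, and (3) follows.

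Let $R$ be a region with parameters $i,k,T$. Then $k\leq T$, and $R\subseteq\{\beta_k\leq T\}$ by \eqref{eq:a}. So $P\cap R$ has a $(c,L,K)$-cover by subsets, with scale $k$ and bound $b(T)$ for $d$. By \eqref{eq:step}, an $a$-chain for $d'$ in $R$ is a $k$-chain for $d$, and a point of $R$ in the $a$-neighborhood of $Q$ for $d'$ lies in $N_k(Q)$. On $R$ we have $u_{i-2}\geq\psi\circ u_{i-1}\geq b(T)$. So points $x,y\in R$ with $d(x,y)\leq b(T)$ satisfy $(x|y)\geq i-2$, and hence $d'(x,y)\leq4a+10$. Our cover therefore has scale $a$ and bound $4a+10$ for $d'$. Taking unions over the regions of each class proves (4).
\end{proof}

We give two applications. The first explains why we consider tame functions.

\begin{thm}\label{thm:tameregular}
Every tame family has regular FDC.
\end{thm}

\begin{proof}
Call a function $\beta$ on $\mcX$ \emph{good} if the following holds: whenever $\mcY_j\in\fR$, $j\in\bbN$, are subfamilies of $\mcX$ such that $\beta\geq j$ on all members of $\mcY_j$, the family $\bigcup_j\mcY_j$ is in $\fR$. If $\beta$ is good, then sorting sets by their diameters shows that
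\begin{equation}\label{eq:good}
\{Y\mid\diam Y\leq\beta(y)\text{ for all }y\in Y\}\in\fR.
\end{equation}
It therefore suffices to show that tame functions are good. We use Theorem~\ref{thm:KNR} freely.

Good functions clearly satisfy (S1). They satisfy (S3), because a set $Y$ on which $\beta^{+r}\geq j$ is within Hausdorff distance $r$ of $N_r(Y)\cap\{\beta\geq j\}$.

For (S2), let $\beta$ and the $\gamma_i$ be good, and let $\delta$ be the resulting function. Let $\mcY_T\in\fR$, $T\in\bbN$, be subfamilies with $\delta\geq T$ on $\mcY_T$. On $Y\in\mcY_T$ define the $1$-Lipschitz function
\[f_Y(x)=\min\Big\{T,\ \inf_{y\in Y}\big(\beta(y)+d(x,y)\big)\Big\}.\]
By regular decomposition, it is enough to show for each $s$ that the sets $f_Y^{-1}[j,j+s]$, for all $Y$ and all $j\in\bbN$, form a family in $\fR$. We have $\beta\geq j$ on such a set. As $\beta$ is good, we may fix $j$. Put $e=j+s+1$, and discard the finitely many families $\mcY_T$ with $T\leq e$. Then $f_Y^{-1}[j,j+s]$ lies in the $e$-neighborhood of $\bigcup_{i\leq e}(Y\cap\{\beta=i\})$. On $Y\cap\{\beta=i\}$ we have $\gamma_i\geq T$. Since $\gamma_i$ is good, for each $i\leq e$ these sets form a family in $\fR$. This proves (S2). So the good functions on any family form a stable class.

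For (T), let $\beta,m,n_s,\gamma_s$ be as in Definition~\ref{def:tame}, with all $\gamma_s$ good. Let $\mcY_j\in\fR$ be subfamilies with $\beta\geq j$ on $\mcY_j$, and let $\mcZ$ be their disjoint union. Define $\gamma_s'$ on $\mcZ$ to be $\gamma_s$ on the members of $\mcY_j$ for $j\geq n_s$, and $\infty$ on the other members. It is good, because $\bigcup_{j<n_s}\mcY_j\in\fR$. Thus $\mcZ$ has type $(1,0,m)$, $\mcK$-almost everywhere, where $\mcK$ is the class of good functions on $\mcZ$. Theorem~\ref{thm:metric} gives a coarse map $(\mcZ,d)\to(\mcZ,d')$ whose target has type $(1,0,8m)$, and so has finite asymptotic dimension. By Theorem~\ref{thm:metric}(2) and \eqref{eq:good}, inverse images of bounded subfamilies are in $\fR$. Hence $\mcZ\in\fR$, and $\beta$ is good.
\end{proof}

The second application is a form of asymptotic property C for the new metric. Infinitely many colors are allowed, but high colors occur only where a tame function is large.

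\begin{prop}\label{prop:C}
Let $d'$ be obtained from Theorem~\ref{thm:metric}, with $\mcK$ the class of tame functions on $\mcX$. Let $\mcP$ be a subfamily of $\mcX$ that is itself a tame family, and let $a_0,a_1,\ldots$ be scales. Then there is a tame function $\theta$ on $\mcX$ with the following property. For every $T\in\bbN$ there is a $b$ such that each set $P\cap\{\theta\leq T\}$, $P\in\mcP$, has a coloring $x\mapsto t(x)\in\bbN$ for which
\begin{enumerate}
\item $t(x)\leq\theta(x)$, and
\item the $a_t$-components for $d'$ of the set of points of color $t$ have $d$-diameter at most $b$.
\end{enumerate}
\end{prop}

\begin{proof}
Functions on $\mcX$ restrict to functions on $\mcP$. Call a function $\beta$ on $\mcP$ \emph{removable} if, for every infinite $I\subseteq\bbN$, there is a tame $\theta$ on $\mcX$ such that the conclusion holds for the sets $P\cap\{\beta\geq\theta\}\cap\{\theta\leq T\}$, with colors in $I$. We show that removable functions satisfy (S1), (S2) and (T). Then $\infty$ is removable, as required. Condition (S1) is clear.

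For (S2), let $\beta$ and the $\gamma_i$ be removable, and let $\delta$ be the resulting function. Split $I$ into infinite sets $I_*,I_0,I_1,\ldots$. Choose $\theta_*$ for $(\beta,I_*)$ and $\theta_i$ for $(\gamma_i,I_i)$. The function
\[\theta(x)=\max\Big\{\theta_*(x),\ \max_{i\leq\theta_*(x)}\theta_i(x)\Big\}\]
is tame. Suppose that $\delta(x)\geq\theta(x)$ and $\theta(x)\leq T$. Either $\beta(x)\geq\theta_*(x)$, and we use the coloring for $\beta$. Or $i=\beta(x)<\theta_*(x)\leq T$ and $\gamma_i(x)\geq\theta_i(x)$, and we use the coloring for $\gamma_i$. For given $T$, only finitely many colorings occur, and they have disjoint sets of colors.

For (T), let $\beta,m,n_s,\gamma_s$ be as in Definition~\ref{def:tame}, with all $\gamma_s$ removable. Choose $J\subseteq I$ with $8m$ elements. Take the function $k$ and the $8$ classes of Theorem~\ref{thm:metric}(3) for $a=\max_{t\in J}a_t$. Split $I\setminus J$ into infinite sets $I_1,I_2,\ldots$, and choose $\theta_s$ for $(\gamma_s,I_s)$. The function
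\[\theta(x)=\max\{\max J,\ k(x),\ n_{k(x)},\ \theta_{k(x)}(x)\}\]
is tame. Suppose that $\beta(x)\geq\theta(x)$ and $\theta(x)\leq T$, and write $s=k(x)\leq T$. If $\gamma_s(x)\geq\theta_s(x)$, use the coloring for $\gamma_s$. Otherwise $x$ lies in $\{\beta\geq n_s\}\cap\{\gamma_s\leq T\}$, and so in one of the $m$ small sets given by (T). In that case give $x$ the color in $J$ that encodes the index of this set and the class of $x$. Along an $a$-chain for $d'$ of such a color, $k$ has a constant value $s\leq T$, and the chain is an $s$-chain for $d$. So its $d$-diameter is at most $b(s,T)$.
\end{proof}

\section{A reduction theorem}\label{sec:reduction}

Throughout this section $\mcQ$ is a fixed subfamily of $\mcX$, and thinness and types refer to it. We say that $\mcQ$ is \emph{$N$-colorable almost everywhere} if $\mcX$ has type $(N,1,0)$ almost everywhere. Our aim is to replace $N$ by a number that does not depend on $\mcQ$.

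\begin{thm}[Reduction Theorem]\label{thm:reduction}
Let $\mcX$ be $n$-decomposable over $\wD_{<\alpha}$, and suppose that every subfamily of $\mcX$ in $\wD_{<\alpha}$ is tame. If $\mcQ$ is $N$-colorable almost everywhere for some $N$, then $\mcQ$ is $1024(n+1)$-colorable almost everywhere.
\end{thm}

The main step removes $p$ colors from a thin cover by cutting along walls. The walls are small sets, and they do not depend on the member of $\mcQ$.

\begin{prop}\label{prop:walls}
Let $\mcP$ be a subfamily of $\mcX$ that is a tame family, and let $p\geq 1$. If $\mcP$ has types $(c,L,0)$ and $(c+p,L',0)$ almost everywhere, then it has type $(c,8L',8pL)$ almost everywhere.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:metric} to both types. Given a scale $s$, choose $r$ such that $d(x,y)\leq s$ implies $d'(x,y)\leq r$. In this proof all metric notions refer to $d'$, unless $d$ is named.

\emph{Step 1: constants and covers.} A \emph{stage} is a pair $\sigma=(t,j)$ with $t\in\bbN$ and $1\leq j\leq p+1$. Order the stages lexicographically. We define numbers $D_\sigma$ and $B_\sigma$ by recursion. Write $B_\sigma^-$ for the number $B_{\sigma'}$ of the preceding stage $\sigma'$, with $B^-_{(0,1)}=r$. Abbreviate $B_t=B_{(t,p+1)}$ and $B_{-1}=r$, and put
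\[q_t=2^{t+2},\qquad h_t=2q_t+1+\sum_{t'<t}h_{t'},\qquad\varepsilon_t=\frac{2^{-t-1}}{B_{t-1}}.\]
By Theorem~\ref{thm:metric}(4) and Lemma~\ref{lem:thin}(3), there is a $D_\sigma$ such that every $P\in\mcP$ has the following cover by subsets.
\begin{itemize}
\item If $j\leq p$, it is covered by sets $A_{\sigma,1},\dots,A_{\sigma,8L}$ whose $(h_t/\varepsilon_t)$-neighborhoods $\hat A_{\sigma,l}$ are $(c,B^-_\sigma+2r,D_\sigma)$-thin.
\item If $j=p+1$, it is covered by sets $E_{t,1},\dots,E_{t,8L'}$ that are $(c+p,S_t,D_\sigma)$-thin, where $S_t=B^-_\sigma+2r$.
\end{itemize}
Put $B_\sigma=D_\sigma+2B_\sigma^-+2r$.

Now take $\theta$ from Proposition~\ref{prop:C} for the scales $a_t=2B_t+r$. The function
\[\theta'(x)=\max\{\theta(x),\ v_{B_{\theta(x)}}(x)\}\]
is tame. Fix $T$ and $P$. We will cover $Y=P\cap\{\theta'\leq T\}$. Restrict the coloring $t(\cdot)$ of Proposition~\ref{prop:C} to $Y$, and let $G_t\subseteq Y$ be the set of points of color $t$, for $t\leq T$. By Theorem~\ref{thm:metric}(2),
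\begin{equation}\label{eq:back}
x\in G_t\ \text{ and }\ d'(x,y)\leq B_t\quad\Longrightarrow\quad d(x,y)\leq T.
\end{equation}

\emph{Step 2: the walls.} For $j\leq p$ and $l\leq8L$ define on $P$
\[\varphi_{t,j,l}(x)=\min\{h_t,\ \varepsilon_t\,d'(x,A_{(t,j),l})\},\qquad g_{j,l}=\sum_{t\leq T}\varphi_{t,j,l}.\]
Let $H_{t,j,l}\subseteq P$ be the set on which $g_{j,l}$ is within $1$ of an odd multiple of $q_t$. Put
\[W_{j,l}=Y\cap\bigcup_{t\leq T}\big(H_{t,j,l}\cap N_{B_t}(G_t)\big),\qquad W=\bigcup_{j,l}W_{j,l}.\]
The function $g_{j,l}$ changes by at most $1$ over distance $r$. For $t\neq t'$, an odd multiple of $q_t$ differs from an odd multiple of $q_{t'}$ by at least $4$. So, for fixed $j$ and $l$, the sets $H_{t,j,l}$ are $r$-disjoint. Hence an $r$-chain in $W_{j,l}$ stays in one set $N_{B_t}(G_t)$, and so lies within $B_t$ of an $a_t$-chain in $G_t$. By \eqref{eq:back} its $d$-diameter is at most $b+2T$, with $b$ as in Proposition~\ref{prop:C}. The sets $W_{j,l}$ will be our $8pL$ small sets.

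We record one property of the walls.
\begin{quote}
$(*)$ Let $t\leq T$ and $j\leq p$. An $r$-connected set $C\subseteq P$ of diameter at most $B_t$ that misses $\bigcup_lH_{t,j,l}$ is contained in some $\hat A_{(t,j),l}$.
\end{quote}
To see this, choose $l$ such that $C$ meets $A_{(t,j),l}$. An $r$-chain that misses $H_{t,j,l}$ cannot take $g_{j,l}$ across an odd multiple of $q_t$. So $g_{j,l}$ varies by less than $2q_t$ on $C$. The sum of the terms with $t'<t$ varies by at most $\sum_{t'<t}h_{t'}$. The sum of the terms with $t'>t$ varies by at most $\sum_{t'>t}\varepsilon_{t'}B_t\leq1$. Thus $\varphi_{t,j,l}$ varies by less than $h_t$ on $C$. It vanishes at some point of $C$, so it is less than $h_t$ on all of $C$. This proves $(*)$.

\emph{Step 3: the thin sets.} The set $Y\setminus W$ is the union of the $8L'$ sets
\[\Sigma_e=\{x\in Y\setminus W\mid x\in E_{t(x),e}\}.\]
Fix $e$ and $Q\in\mcQ$. We color $\Sigma_e\cap N_r(Q)$ with $c$ colors. For each $t$, thinness gives a coloring of $E_{t,e}\cap N_r(Q)$ with colors $1,\dots,c+p$. We call these the \emph{old colors}, and we call the $S_t$-components of the old color classes \emph{cells}. Let $x\in\Sigma_e\cap N_r(Q)$ and $t=t(x)$.

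If the old color of $x$ is at most $c$, then $x$ keeps this color and is given the stage $(t,p+1)$. If the old color is $c+j$ with $j\geq 1$, then $x$ is given the stage $\sigma=(t,j)$. In this case let $Z$ be the cell of $x$, and consider
\[Z'=\big(P\cap N_{B^-_\sigma+r}(Z)\big)\setminus\bigcup_lH_{t,j,l}.\]
This set contains $x$ and has diameter at most $B_t$. Using $(*)$, choose once for each $r$-component of $Z'$ a set $\hat A_{\sigma,l}$ that contains it. Give $x$ the color it has in the $c$-coloring of $\hat A_{\sigma,l}\cap N_r(Q)$, for the set chosen for its component.

We claim that a monochromatic $r$-chain in $\Sigma_e\cap N_r(Q)$ whose largest stage is $\sigma=(t,j)$ has diameter at most $B_\sigma$. Mark the terms of stage $\sigma$. By induction on $\sigma$, runs of unmarked terms have diameter at most $B^-_\sigma$. By Lemma~\ref{lem:chain}, it suffices to show that the marked terms have diameter at most $D_\sigma$. They have the same old color, and successive ones are at most $B^-_\sigma+2r\leq S_t$ apart. So they lie in one cell $Z$. If $j=p+1$, this proves the claim.

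Suppose that $j\leq p$. The part of the chain between the first and last marked terms is within $B^-_\sigma+r\leq B_t$ of $Z\cap G_t$, and it misses $W$. So it misses every $H_{t,j,l}$, and it lies in $Z'$. All the marked terms therefore lie in one $r$-component of $Z'$, and they were colored using the same set $\hat A_{\sigma,l}$. They form a monochromatic $(B^-_\sigma+2r)$-chain in that set, so their diameter is at most $D_\sigma$. This proves the claim.

Such a chain contains a point of $G_t$ and has diameter at most $B_t$. By \eqref{eq:back}, its $d$-diameter is at most $2T$. By the choice of $r$, the sets $\Sigma_e$ and $W_{j,l}$ form a $(c,8L',8pL)$-cover of $Y$ for $d$, with scale $s$ and bound $b+2T$.
\end{proof}

A thin set can absorb many small sets. Applied to a cover of minimal size, Proposition~\ref{prop:walls} therefore gives a bound on that size.

\begin{prop}\label{prop:uniform}
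Suppose that $\mcQ$ is $N$-colorable almost everywhere, where $N>16$, and put $K=8N\cdot18^N$. Suppose that every subfamily of $\mcX$ in $\wD_{<\alpha}$ is tame. Then every such subfamily has type $(16,8,K)$ almost everywhere.
\end{prop}

\begin{proof}
Let $\mcP\in\wD_{\alpha'}$ be a subfamily, with $\alpha'<\alpha$. We use induction on $\alpha'$. The statement is clear if $\mcP$ is bounded. Otherwise, the induction hypothesis and Lemma~\ref{lem:thin}(2),(4) show that $\mcP$ has type $(16,L,0)$ almost everywhere for some $L$. So, for $16\leq j\leq N$, there is a least $L_j\geq1$ such that $\mcP$ has type $(j,L_j,0)$ almost everywhere. We have $L_N=1$.

For $16\leq j<N$, Proposition~\ref{prop:walls} with $p=1$ shows that $\mcP$ has type $(j,8L_{j+1},8L_j)$ almost everywhere. Collect the small sets into groups of $j$. By Lemma~\ref{lem:thin}(2) and minimality,
\[L_j\leq8L_{j+1}+\lceil8L_j/j\rceil\leq8L_{j+1}+\tfrac12L_j+1.\]
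Hence $L_j\leq18L_{j+1}$, and $L_{16}\leq18^N$. Now apply Proposition~\ref{prop:walls} to the types $(16,L_{16},0)$ and $(N,1,0)$, with $p=N-16$.
\end{proof}

It remains to get rid of the $K$ small sets. We show that the number of successive scales at which a point lies in them is a tame function.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We may assume that $N>16$. By Proposition~\ref{prop:uniform} and Lemma~\ref{lem:thin}(4), the family $\mcX$ has type $(16,8(n+1),K')$ almost everywhere, where $K'=(n+1)K$. Apply Theorem~\ref{thm:metric} to this type. With respect to the new metric $d'$, the family $\mcX$ has type $(m,1,8K')$, where $m=1024(n+1)$.

Given $s$, choose $r$ such that $d(x,y)\leq s$ implies $d'(x,y)\leq r$. Put $B_0=r$. For $i=1,2,\ldots$ choose a number $D_i$ and write each member of $\mcX$ as $\Sigma_i\cup W_i$, in such a way that, with respect to $d'$,
\begin{itemize}
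\item $\Sigma_i$ is $(m,B_{i-1}+2r,D_i)$-thin, and
\item $W_i$ is a union of $8K'$ sets that are $(B_{i-1}+2r,D_i)$-small.
\end{itemize}
Here $B_i=D_i+2B_{i-1}+2r$. Let $\beta(x)$ be the least $i$ such that $x\in\Sigma_i$, or $\infty$ if there is none.

The function $\beta$ is tame by (T). Indeed, given a scale $s'$, choose $i$ so large that $d(x,y)\leq s'$ implies $d'(x,y)\leq B_{i-1}$. Since $\{\beta\geq i+1\}\subseteq W_i$, the set $\{\beta\geq i+1\}\cap\{v_{D_i}\leq T\}$ is a union of $8K'$ sets that are $(s',T)$-small for $d$. It follows that
\[\theta(x)=\max\{\beta(x),\ v_{B_{\beta(x)}}(x)\}\]
is tame as well.

Let $Q\in\mcQ$ and $T\in\bbN$. A point $x\in N_s(Q)\cap\{\theta\leq T\}$ lies in $\Sigma_{\beta(x)}$ and in the $r$-neighborhood of $Q$ for $d'$. Give it the color provided by the thinness of $\Sigma_{\beta(x)}$. Consider a monochromatic $s$-chain for $d$. It is an $r$-chain for $d'$. Let $i$ be the largest value of $\beta$ on it, and mark the terms where this value is attained. Induction on $i$ and Lemma~\ref{lem:chain} show that the chain has $d'$-diameter at most $B_i$. If $x$ is a marked term, the whole chain is within $d$-distance $v_{B_i}(x)\leq T$ of $x$. Thus $\{\theta\leq T\}$ is $(m,s,2T)$-thin for $d$, as required.
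\end{proof}

\section{Weak decomposition and permanence properties}\label{sec:final}

We can now carry out the induction over a weak decomposition.

\begin{thm}\label{thm:weaktame}
If $\mcX$ has weak FDC and its members have finite diameter, then $\mcX$ is tame.
\end{thm}

\begin{proof}
Let $\mcX\in\wD_\alpha$. We use induction on $\alpha$. A bounded family is tame by (T), with $m=1$ and $\gamma_s=0$. So let $\alpha>0$, and let $\mcX$ be $n$-decomposable over $\wD_{<\alpha}$. By the induction hypothesis, Theorem~\ref{thm:reduction} applies to $\mcX$. Put $m=1024(n+1)$.

We claim that every subfamily $\mcQ$ of $\mcX$ is $m$-colorable almost everywhere. We prove this by a second induction, on an ordinal $\alpha'$ with $\mcQ\in\wD_{\alpha'}$. It is clear if $\mcQ$ is bounded. Otherwise $\mcQ$ is $n'$-decomposable over $\wD_{<\alpha'}$ for some $n'$. Given $s$, decompose $\mcQ$ at scale $3s$. The $s$-neighborhoods of the pieces of $Q$ cover $N_s(Q)$ and form $n'+1$ collections that are $s$-disjoint. The family of pieces is $m$-colorable almost everywhere. Using its tame function for the scale $s$, and a separate set of $m$ colors for each collection, we see that $\mcQ$ is $(n'+1)m$-colorable almost everywhere. Theorem~\ref{thm:reduction} now proves the claim.

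Take $\mcQ=\mcX$. The claim then says that the constant function $\infty$ satisfies the hypothesis of (T). So $\mcX$ is tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:bounded} and Theorems~\ref{thm:weaktame} and~\ref{thm:tameregular} give $\wD\subseteq\fR$. We have $\fR\subseteq\fD\subseteq\wD$ by Theorem~\ref{thm:KNR}.
\end{proof}

A collection $\fC$ satisfies \emph{Fibering Permanence} if it contains every family that has a coarse map to a family in $\fC$ under which all bounded subfamilies have inverse images in $\fC$. It satisfies \emph{Finite Quotient Permanence} if $\{F\backslash X\mid X\in\mcX\}\in\fC$ whenever $\mcX\in\fC$ and a finite group $F$ acts isometrically on each member of $\mcX$. The quotients carry the metric $d(Fx,Fy)=\min_{h\in F}d(x,hy)$.

\begin{proof}[Proof of Corollaries~\ref{cor:permanence} and~\ref{cor:assembly}]
Both assertions of Corollary~\ref{cor:permanence} are proved for $\fR$ in \cite[Section 5]{KNR}. Corollary~\ref{cor:assembly} with regular FDC in place of weak FDC is \cite[Theorem 1.3]{KNR}, which rests on \cite[Theorems 8.1 and 9.1]{Kas}. Now apply Theorem~\ref{thm:main}.
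\end{proof}

\end{document}
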